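\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Cinf}{\overline{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\im}{Im}

\title{A short proof of Szeg\H{o} asymptotics for $L^r$ extremal polynomials,
$0<r\leq\infty$, on Jordan regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
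We give a short proof of the theorems of Buchecker, Eichinger and Zinchenko on norm
asymptotics and strong asymptotics of $L^r$ extremal polynomials, $0<r\le\infty$, on a
Jordan region with $C^{1+}$ boundary. It rests on one upper estimate for weighted Faber
polynomials, which is read off from their double layer representation at interior points.
We do not use optimal prediction measures, Szeg\H{o}'s theorem for the circle, Kellogg's
theorem, or any known estimate for Faber polynomials. The same argument covers piecewise
Dini-smooth boundaries and all convex regions.
\end{abstract}

\section{Introduction}

This note concerns polynomials of large degree that have least $L^r$ or $L^\infty$ norm on a
Jordan region. Let $K\subset\bbC$ be the compact set bounded by a Jordan curve $\Gamma$, put
$G=K\setminus\Gamma$ and $\Omega=\Cinf\setminus K$, and fix $z_0\in\Omega$. Let $\cP_n$ be the
polynomials of degree at most $n$. We write $\cP_{n,z_0}$ for those with $P(z_0)=1$ if
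$z_0\ne\infty$, and for the monic ones of degree $n$ if $z_0=\infty$. Given a finite positive
Borel measure $\mu$ on $K$ and $0<r<\infty$, the \emph{Christoffel function} is
\[
 \lambda_n(\mu,z_0,r)=\inf_{P\in\cP_{n,z_0}}\int_K|P|^r\,d\mu .
\]
By a \emph{weight} we mean an upper-semicontinuous function $\rho:K\to[0,\infty)$. The
corresponding problem for $r=\infty$ is
\[
 t_n(\rho,z_0)=\inf_{P\in\cP_{n,z_0}}\|P\|_\rho,\qquad \|P\|_\rho=\max_K\rho|P|.
\]
Its solutions are the weighted \emph{Chebyshev polynomials} if $z_0=\infty$ and the weighted
\emph{residual polynomials} otherwise.

The asymptotics are expressed through the conformal map $\Phi:\Omega\to\Cinf\setminus\ol\D$ with
$\Phi(\infty)=\infty$. We normalize it so that the number
\[
 C=C(K,z_0)=\begin{cases}1/\Phi(z_0),&z_0\ne\infty,\\ 1/\Phi'(\infty),&z_0=\infty,\end{cases}
\]
is positive. Let $\omega_z$ be the harmonic measure of $\Omega$ at $z$, and $\omega=\omega_{z_0}$.
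The Hardy space $H^r(\Omega)$ consists of the functions $h\circ(1/\Phi)$ with $h\in H^r(\D)$.

\begin{definition}
The \emph{entropy integral} of a nonnegative $f\in L^1(\omega)$ is
\[
 S(f)=\exp\Big(\int_\Gamma\log f\,d\omega\Big)\in[0,\infty).
\]
If $S(f)>0$ (the \emph{Szeg\H{o} condition}), then $R_f$ denotes the outer function in $\Omega$
with $\log|R_f(z)|=\int\log f\,d\omega_z$ and $R_f(\infty)>0$.
\end{definition}

Thus $|R_f(z_0)|=S(f)$, and $R_f^{1/r}$ belongs to $H^r(\Omega)$ and has modulus $f^{1/r}$
almost everywhere on $\Gamma$. For $d\mu=f\,d\omega+d\mu_s$ with $\mu_s\perp\omega$ and
$S(f)>0$, the space $H^r(\Omega,\mu)$ consists of all $F$ with $FR_f^{1/r}\in H^r(\Omega)$, and
$\|F\|^r_{H^r(\Omega,\mu)}=\int_\Gamma|F|^rf\,d\omega$.

For the circle, the limit of $\lambda_n$ is the subject of Szeg\H{o}'s theorem; see \cite{OPUC}.
Smooth curves were treated by Geronimus \cite{Ger52} for $r<\infty$, and by Faber \cite{Fab20}
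and Widom \cite{Wid69} for $r=\infty$. Buchecker, Eichinger and Zinchenko
\cite[Theorems 1.3--1.5]{BEZ25} proved the following three statements. They allow any
$z_0\in\Omega$, as well as measures and weights that live on all of $K$. As usual, $\Gamma$ is
of class $C^{1+}$ if it has a parametrization with a nowhere vanishing, H\"older continuous
derivative.

\begin{theorem}\label{thm:Lr}
Let $\Gamma$ be of class $C^{1+}$, let $0<r<\infty$, and let $d\mu=f\,d\omega+d\mu_s$ be a finite
positive measure on $K$ with $\mu_s\perp\omega$. Then
\[
 \lim_{n\to\infty}C^{-nr}\lambda_n(\mu,z_0,r)=S(f).
\]
\end{theorem}

\begin{theorem}\label{thm:strong}
In the setting of Theorem \ref{thm:Lr}, assume $S(f)>0$, and let $P_n$ be any minimizer for
$\lambda_n(\mu,z_0,r)$. Then
\begin{equation}\label{eq:strong}
 \frac{P_n}{(C\Phi)^n}\longrightarrow\Big(\frac{R_f(z_0)}{R_f}\Big)^{1/r}
\end{equation}
in $H^r(\Omega,\mu)$ and locally uniformly in $\Omega$. The root is the one that equals $1$ at
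$z_0$.
\end{theorem}

\begin{theorem}\label{thm:sup}
Let $\Gamma$ be of class $C^{1+}$ and let $\rho$ be a weight on $K$. Then
\begin{equation}\label{eq:supnorm}
 \lim_{n\to\infty}C^{-n}t_n(\rho,z_0)=S(\rho).
\end{equation}
If $S(\rho)>0$ and $T_n$ is a minimizer for $t_n(\rho,z_0)$, then
\begin{equation}\label{eq:supstrong}
 \frac{T_n}{(C\Phi)^n}\longrightarrow\frac{R_\rho(z_0)}{R_\rho}
\end{equation}
in $H^2(\Omega,\rho^2d\omega)$ and locally uniformly in $\Omega$.
\end{theorem}

Our purpose is to give a short and self-contained proof of all three. Smoothness enters it
through one elementary inequality, and for this reason we also obtain the following extension.

\begin{theorem}\label{thm:corners}
Theorems \ref{thm:Lr}, \ref{thm:strong} and \ref{thm:sup} remain true if $\Gamma$ is piecewise
Dini-smooth (corners and cusps are allowed), or if $K$ is any compact convex set with nonempty
interior.
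\end{theorem}

In \cite{BEZ25}, the case $r<\infty$ is transferred to Szeg\H{o}'s theorem on the circle by
means of Kellogg's theorem and Suetin's estimates \cite{Sue98} for Faber polynomials on
$\ol\Omega$ and in $G$. The case $r=\infty$ is then reached through a minimax theorem and a
study of optimal prediction measures. We start instead with $r=\infty$. The trial polynomials
are the polynomial parts $Q_n$ of $g\Phi^n$, where $g$ is a polynomial in $1/\Phi$. At interior
points they satisfy
\[
 Q_n(z)=\frac1\pi\int_\Gamma g(\zeta)\Phi(\zeta)^n\,d_\zeta\arg(\zeta-z),\qquad z\in G.
\]
A short arc of $\Gamma$ is seen from $z$ under a total angle of at most $\pi+\eps$, and the
rest of the integral tends to zero by the Riemann--Lebesgue lemma. This gives
$\limsup\|Q_n\|_\rho\le\max_\Gamma\rho|g|$. Everything else follows from this bound by general
arguments.

Several ingredients are taken from earlier work. Weighted Faber polynomials are the trial
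polynomials of \cite{Ger52,Wid69,BEZ25}. The formula above is the interior form of Pommerenke's
representation \cite{Pom64}; compare Beckermann and Crouzeix \cite[Lemma 3]{BC13}. The closest
argument is that of Mi\~na-D\'iaz, Rubin and Wennman \cite{MRW25}, who prove \eqref{eq:supnorm}
for $\rho\equiv1$, $z_0=\infty$ and piecewise Dini-smooth $\Gamma$. Building on Gaier
\cite{Gai99} and Pritsker \cite{Pri02}, they split Pommerenke's integral at points of $\Gamma$
into a near and a far part, and they suppress corners by making $g$ small there. We use both
ideas, and our Lemma \ref{lem:angle} is a version of their Lemma~3 with a direct proof. The
passage from $r=\infty$ to $r<\infty$ by the Gibbs variational formula was used for subsets of
$\R$ by Alpan and Zinchenko \cite[Proposition 2.3]{AZ26}. Lemma \ref{lem:keldysh} is the Keldysh
lemma, which plays the same role in \cite{Kal93,BEZ25}; we derive it from a pointwise
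inequality.

The simplification comes from asking only for an upper bound on $Q_n$, and from proving it at
interior points, along one convergent sequence at a time. The kernel is then never singular. No
boundary formula, jump relation, uniform Riemann--Lebesgue lemma or derivative of $\Phi$ on
$\Gamma$ is needed. The same step takes care of the interior of $K$ and of the discontinuities
of $\rho$.

Section \ref{s:sup} contains the estimate for $Q_n$ and the proof of \eqref{eq:supnorm}. Theorem
\ref{thm:Lr} is deduced in Section \ref{s:Lr}, and the strong asymptotics in Section
\ref{s:strong}. Section \ref{s:corners}, on which nothing else depends, proves Theorem
\ref{thm:corners}.

\section{\texorpdfstring{$L^\infty$}{Sup-norm}-problem}\label{s:sup}

We orient $\Gamma$ positively, and write $ds$ for arc length and $\tau$ for the unit tangent. We
use the following textbook facts, valid for every rectifiable Jordan curve; see
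\cite{Dur70,GM08} for (a)--(c) and \cite{OPUC} for (d).
\begin{itemize}
\item[(a)] $\Phi$ extends to a homeomorphism of $\ol\Omega$ onto $\Cinf\setminus\D$
(Carath\'eodory). Cauchy's theorem holds on $\Gamma$ for holomorphic functions that are
continuous up to $\Gamma$.
\item[(b)] Arc length and harmonic measure have the same null sets (F.~and M.~Riesz).
\item[(c)] $\log|h(z)|\le\int\log|h|\,d\omega_z$ for all $h\in H^r(\Omega)$ and $z\in\Omega$.
\item[(d)] A strictly positive trigonometric polynomial on $\T=\partial\D$ equals $|q|^2$ for a
polynomial $q$ without zeros in $\ol\D$ (Fej\'er--Riesz).
\end{itemize}
The map $\Phi$ carries $\omega_\infty$ to normalized Lebesgue measure on $\T$. So by (b) and the
Riemann--Lebesgue lemma,
\begin{equation}\label{eq:RL}
 \lim_{n\to\infty}\int_\Gamma\Phi^n\psi\,ds=0\qquad\text{for every bounded Borel function }\psi.
\end{equation}

For $P\in\cP_n$, the function $P/\Phi^n$ is holomorphic in $\Omega$ and continuous on
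$\ol\Omega$. Put $\ell_n(P)=(P/\Phi^n)(z_0)$. Whether or not $z_0$ is finite,
$P\in\cP_{n,z_0}$ if and only if $\ell_n(P)=C^n$. By (c), such a $P$ satisfies
$\int\log|P|\,d\omega\ge n\log C$. Jensen's inequality now gives the familiar lower bounds
\begin{equation}\label{eq:lower}
 t_n(\rho,z_0)\ge C^nS(\rho),\qquad \lambda_n(\mu,z_0,r)\ge C^{nr}S(f).
\end{equation}

For the upper bounds we use the double layer kernel
\[
 k_z(\zeta)=\frac1\pi\im\frac{\tau(\zeta)}{\zeta-z},\qquad\text{so that}\qquad
 k_z\,ds=\frac1\pi\,d_\zeta\arg(\zeta-z).
\]
The next lemma is the only place where the smoothness of $\Gamma$ is used.

\begin{lemma}\label{lem:angle}
Let $\Gamma$ be of class $C^{1+}$, $a\in\Gamma$ and $\eps>0$. There are arbitrarily short open
arcs $I\subset\Gamma$ containing $a$ such that $\int_I|k_z|\,ds\le1+\eps$ for all $z\in G$
sufficiently close to $a$.
\end{lemma}

\begin{proof}
After a rigid motion, $a=0$ and an arc around $a$ is a graph $\zeta(x)=x+i\varphi(x)$ with
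$\varphi(0)=\varphi'(0)=0$ and $|\varphi'(x)-\varphi'(x')|\le L|x-x'|^\alpha$. Let $I$ be the
part with $|x|<\delta$, where $\eta=L\delta^\alpha<1$. Every $z$ close to $a$ has the form
$z=\zeta(x_0)+iy$ with $|x_0|<\delta$ and $y\in\R$. With $t=x-x_0$ and
$\Delta=\varphi(x)-\varphi(x_0)$ we have $\zeta(x)-z=t-iy+i\Delta$, and hence
\[
 \frac{d}{dx}\arg(\zeta(x)-z)=\frac{y+t\varphi'(x)-\Delta}{|t-iy+i\Delta|^2}.
\]
The mean value theorem gives $|t\varphi'(x)-\Delta|\le L|t|^{1+\alpha}$ and
$|\Delta|\le\eta|t|$. In particular, the denominator is at least $(1-\eta)^2(t^2+y^2)$.
Therefore
\[
 \int_I|k_z|\,ds\le\frac1{\pi(1-\eta)^2}\int_{-2\delta}^{2\delta}
 \Big(\frac{|y|}{t^2+y^2}+L|t|^{\alpha-1}\Big)dt
 \le\frac1{(1-\eta)^2}\Big(1+\frac{2L(2\delta)^\alpha}{\pi\alpha}\Big).
\]
The right-hand side tends to $1$ as $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:trial}
Let $\Gamma$ be of class $C^{1+}$ and let $g$ be a polynomial in $1/\Phi$. Let $Q_n\in\cP_n$ be
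the polynomial part of the Laurent expansion of $g\Phi^n$ at $\infty$. Then
$\ell_n(Q_n)\to g(z_0)$, and for every weight $\rho$ on $K$,
\begin{equation}\label{eq:trial}
 \limsup_{n\to\infty}\|Q_n\|_\rho\le\max_\Gamma\rho|g|.
\end{equation}
\end{proposition}

\begin{proof}
Write $g=\sum_{j=0}^mc_j\Phi^{-j}$ and let $n>m$. The two functions
\[
 E_n=g\Phi^n-Q_n\qquad\text{and}\qquad\sum_{j=0}^m\ol{c_j}\,\Phi^{j-n}
\]
are holomorphic in $\Omega$, continuous on $\ol\Omega$ and zero at $\infty$. So their Cauchy
integrals over $\Gamma$ vanish in $G$. The second function equals $\ol{g\Phi^n}$ on $\Gamma$.
Hence, for $z\in G$,
\[
 Q_n(z)=\frac1{2\pi i}\int_\Gamma\frac{g\Phi^n}{\zeta-z}\,d\zeta,\qquad
 0=\frac1{2\pi i}\int_\Gamma\frac{\ol{g\Phi^n}}{\zeta-z}\,d\zeta.
\]
Adding the complex conjugate of the second identity to the first, we get
\begin{equation}\label{eq:layer}
 Q_n(z)=\int_\Gamma g\Phi^nk_z\,ds,\qquad z\in G.
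\end{equation}

We claim that if $z_n\in K$ and $z_n\to a$ along a subsequence, then along that subsequence
\begin{equation}\label{eq:claim}
 \limsup|Q_n(z_n)|\le\begin{cases}|g(a)|,&a\in\Gamma,\\0,&a\in G.\end{cases}
\end{equation}
Since each $Q_n$ is continuous and $G$ is dense in $K$, we may assume $z_n\in G$. If
$a\in\Gamma$, take $I$ from Lemma \ref{lem:angle}, so short that $|g|\le|g(a)|+\eps$ on $I$.
For large $n$, this arc contributes at most $(1+\eps)(|g(a)|+\eps)$ to \eqref{eq:layer} at
$z=z_n$. If $a\in G$, take $I=\emptyset$. In both cases $k_{z_n}\to k_a$ uniformly on
$\Gamma\setminus I$, and $k_a$ is bounded there. So by \eqref{eq:RL},
\[
 \int_{\Gamma\setminus I}g\Phi^nk_{z_n}\,ds=\int_{\Gamma\setminus I}g\Phi^nk_a\,ds+o(1)
 \longrightarrow0.
\]
As $\eps$ is arbitrary, \eqref{eq:claim} follows.

Now let $z_n$ be a point of $K$ where $\rho|Q_n|$ is largest. Pass to a subsequence along which
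$\|Q_n\|_\rho$ tends to its upper limit and $z_n$ tends to some $a\in K$. Since
$\limsup\rho(z_n)\le\rho(a)$, the bound \eqref{eq:claim} gives \eqref{eq:trial}.

Finally, \eqref{eq:trial} with $\rho\equiv1$ shows that the $E_n$ are uniformly bounded on
$\Gamma$, hence in $\Omega$. Since $|1/\Phi(z_0)|<1$, we obtain
$\ell_n(Q_n)=g(z_0)-E_n(z_0)\Phi(z_0)^{-n}\to g(z_0)$.
\end{proof}

\begin{proof}[\bfseries Proof of \eqref{eq:supnorm}]
Let $\eps>0$. On $\Gamma$, the weight $\rho$ is a decreasing limit of positive continuous
functions. By monotone convergence, one of them, $v\ge\rho$, satisfies $S(v)<S(\rho)+\eps$.
Approximating $v^{-2}$ uniformly from below, we may assume that it is a strictly positive
trigonometric polynomial in $\arg\Phi$. By (d), $1/v=|g|$ on $\Gamma$, where $g$ is a polynomial
in $1/\Phi$ without zeros in $\ol\Omega$. Then $\rho|g|\le1$ on $\Gamma$, and
$|g(z_0)|=1/S(v)$ because $\log|g|$ is harmonic. For large $n$, the polynomial
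$C^nQ_n/\ell_n(Q_n)$ lies in $\cP_{n,z_0}$, so Proposition \ref{prop:trial} yields
\[
 \limsup_{n\to\infty}C^{-n}t_n(\rho,z_0)\le\limsup_{n\to\infty}
 \frac{\|Q_n\|_\rho}{|\ell_n(Q_n)|}\le S(v)<S(\rho)+\eps.
\]
Together with \eqref{eq:lower}, this proves \eqref{eq:supnorm}.
\end{proof}

\section{\texorpdfstring{$L^r$}{Lr}-problem}\label{s:Lr}

An $L^r$ norm is dominated by weighted sup-norms, and it only remains to choose the weight.

\begin{proof}[\bfseries Proof of Theorem \ref{thm:Lr}]
Let $u:K\to\R$ be continuous and $\rho=e^{u/r}$. Every polynomial satisfies
$\int|P|^rd\mu\le\|P\|_\rho^r\int e^{-u}d\mu$, so \eqref{eq:supnorm} gives
\begin{equation}\label{eq:gibbs}
 \limsup_{n\to\infty}C^{-nr}\lambda_n(\mu,z_0,r)\le
 \exp\Big(\int u\,d\omega\Big)\int_Ke^{-u}\,d\mu.
\end{equation}
A bounded Borel function is the $(\mu+\omega)$-a.e.\ limit of a uniformly bounded sequence of
continuous functions. Hence \eqref{eq:gibbs} holds for all bounded Borel $u$.

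Let $N\supset G$ be a Borel set with $\omega(N)=0$ that carries $\mu_s$. Put $u_j=j$ on $N$, and
let $u_j$ be $\log f$ truncated to $[-j,j]$ on $K\setminus N$. Then $fe^{-u_j}\le1+e^{-j}f$
off $N$, and therefore
\[
 \int_Ke^{-u_j}\,d\mu\le1+e^{-j}\mu(K).
\]
Moreover, $\int u_j\,d\omega\to\int\log f\,d\omega\in[-\infty,\infty)$ by monotone convergence
of the positive and negative parts. So the left-hand side of \eqref{eq:gibbs} is at most $S(f)$,
and \eqref{eq:lower} completes the proof.
\end{proof}

\section{Strong asymptotics}\label{s:strong}

Convergence of the polynomials follows from convergence of their norms by the following lemma.

\begin{lemma}\label{lem:keldysh}
Let $0<r<\infty$, and let $h_n\in H^r(\Omega)$ satisfy $h_n(z_0)=1$ and
$\limsup\int|h_n|^rd\omega\le1$. Then $\int|h_n-1|^rd\omega\to0$, and $h_n\to1$ locally
uniformly in $\Omega$.
\end{lemma}

\begin{proof}
For $0<b<r$, consider the continuous function $\Theta:\bbC\to(-\infty,\infty]$ given by
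\[
 \Theta(w)=|w|^r-1-(r-b)\log|w|-2b\log\Big|\frac{1+w}2\Big|.
\]
If $|w|=e^x$, then $|1+w|/2\le e^{x/2}\cosh(x/2)$, with equality only for $w>0$. Hence
\[
 \Theta(w)\ge(e^{rx}-1-rx)-2b\log\cosh(x/2).
\]
The quotient of $\log\cosh(x/2)$ by the positive function $e^{rx}-1-rx$ is bounded on
$\R\setminus\{0\}$, since it has finite limits at $0$ and $\pm\infty$. So we can fix $b$ so small
that $\Theta(w)>0$ for all $w\ne1$. Also $\Theta(1)=0$, and $\Theta(w)/|w-1|^r\to1$ as
$w\to\infty$. Thus for each $\eps>0$ there is an $M$ with
\[
 |w-1|^r\le\eps+M\Theta(w),\qquad w\in\bbC.
\]
We substitute $w=h_n$ and integrate. By (c), both $\log|h_n|$ and $\log|(1+h_n)/2|$ have
nonnegative integral, so
\[
 \int|h_n-1|^rd\omega\le\eps+M\Big(\int|h_n|^rd\omega-1\Big).
\]
This proves the first assertion. For the second, (c) and Jensen's inequality give
$|h_n(z)-1|^r\le\int|h_n-1|^rd\omega_z$, and $d\omega_z/d\omega$ is bounded locally uniformly in
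$z$ by Harnack's inequality.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:strong} and of \eqref{eq:supstrong}]
Let $S(f)>0$. We show that \eqref{eq:strong} holds for any $P_n\in\cP_{n,z_0}$ with
\begin{equation}\label{eq:almost}
 \limsup_{n\to\infty}C^{-nr}\int_\Gamma|P_n|^rf\,d\omega\le S(f).
\end{equation}
Put $F=(R_f(z_0)/R_f)^{1/r}$ and $h_n=P_n/\big((C\Phi)^nF\big)$. Since $1/F\in H^r(\Omega)$ and
$P_n/\Phi^n$ is bounded, $h_n\in H^r(\Omega)$. Moreover, $h_n(z_0)=1$, and $|F|^rf=S(f)$ almost
everywhere on $\Gamma$. So \eqref{eq:almost} says that $\limsup\int|h_n|^rd\omega\le1$. By Lemma
\ref{lem:keldysh}, $Fh_n\to F$ locally uniformly, and
\[
 \|Fh_n-F\|^r_{H^r(\Omega,\mu)}=S(f)\int|h_n-1|^rd\omega\longrightarrow0.
\]
This is \eqref{eq:strong}.

Minimizers for $\lambda_n(\mu,z_0,r)$ satisfy \eqref{eq:almost} by Theorem \ref{thm:Lr}, which
proves Theorem \ref{thm:strong}. Minimizers $T_n$ for $t_n(\rho,z_0)$ satisfy
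$\int|T_n|^r\rho^rd\omega\le t_n(\rho,z_0)^r$. By \eqref{eq:supnorm}, they fulfill
\eqref{eq:almost} with $f=\rho^r$, and then $F=R_\rho(z_0)/R_\rho$. Hence \eqref{eq:supstrong}
holds in $H^r(\Omega,\rho^rd\omega)$ for every finite $r$, in particular for $r=2$, and locally
uniformly. This completes the proof of Theorem \ref{thm:sup}.
\end{proof}

\section{Corners and convex regions}\label{s:corners}

We finish by weakening the hypothesis on $\Gamma$. For a rectifiable Jordan curve and
$a\in\Gamma$, put
\[
 \kappa(a)=\max\Big\{1,\ \inf_I\,\limsup_{G\ni z\to a}\int_I|k_z|\,ds\Big\},
\]
where $I$ runs over the open arcs of $\Gamma$ that contain $a$. Lemma \ref{lem:angle} says that
$\kappa\equiv1$ on a $C^{1+}$ curve.

\begin{proposition}\label{prop:kappa}
Theorems \ref{thm:Lr}, \ref{thm:strong} and \ref{thm:sup} hold for every rectifiable Jordan
curve on which $\kappa<\infty$ everywhere and $\kappa=1$ almost everywhere with respect to arc
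length.
\end{proposition}

\begin{proof}
If $\int_I|k_z|\,ds\le c$ for all $z\in G$ in an open disc $D$ about $a$, then
$\kappa\le\max\{1,c\}$ on $I\cap D$. So $\kappa$ is upper-semicontinuous, and in particular
bounded. In the proof of Proposition \ref{prop:trial}, use the definition of $\kappa$ in place
of Lemma \ref{lem:angle}. This gives \eqref{eq:claim} with $\kappa(a)|g(a)|$ in place of
$|g(a)|$. It follows that $\limsup\|Q_n\|_\rho\le\max_\Gamma\kappa\rho|g|$ and, as before,
$\ell_n(Q_n)\to g(z_0)$. In the proof of \eqref{eq:supnorm}, we now choose $v$ above the
upper-semicontinuous function $\kappa\rho$. The resulting upper bound is $S(\kappa\rho)$, which
equals $S(\rho)$ by (b). Sections \ref{s:Lr} and \ref{s:strong} apply unchanged.
\end{proof}

Recall that an arc is Dini-smooth if it has a parametrization with a nowhere vanishing
derivative whose modulus of continuity $m$ satisfies $\int_0^1m(t)t^{-1}dt<\infty$. A piecewise
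Dini-smooth curve consists of finitely many such arcs.

\begin{proof}[\bfseries Proof of Theorem \ref{thm:corners}]
We check the hypotheses of Proposition \ref{prop:kappa}. Let $\Gamma$ be piecewise Dini-smooth.
The proof of Lemma \ref{lem:angle} remains valid when $Lt^\alpha$ is replaced by the modulus of
continuity of $\varphi'$. So $\kappa=1$ away from the finitely many junctions. At a junction,
each of the two arcs is half of a graph of the same kind (extend $\varphi$ by zero). The
estimate in Lemma \ref{lem:angle} holds for every real $y$, so it applies to each arc, and
$\kappa\le2$ there.

Now let $K$ be convex. Then $\Gamma$ is rectifiable, and $k_z\ge0$ and $\int_\Gamma k_z\,ds=2$
for $z\in G$. Hence $\kappa\le2$. If $I$ runs from $a_-$ to $a_+$, then $\pi\int_I|k_z|\,ds$ is
the value of $\arg\frac{a_+-z}{a_--z}$ in $[0,2\pi]$. At almost every $a$, the arc length
parametrization of $\Gamma$ is differentiable with derivative of modulus one. At such a point,
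this angle tends to $\pi$ if we first let $z\to a$ and then shrink $I$ to $a$. Thus $\kappa=1$
almost everywhere.
\end{proof}

\end{document}
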